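# Closer Explosions, Fainter Fireballs: SN 2002ap Constraints on Radiatively Decaying Particles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Type Ic supernovae probe sub-GeV particles whose decay photons would be hidden inside a larger star. At short decay lengths, the leading bound of this kind comes from SN 1998bw and limits the energy released outside the progenitor to $7\times10^{47}$ erg. Fainter flashes soon fail the standard condition for forming a fireball, and so seem to elude burst monitors. We show that this condition misses the dominant reaction, $\gamma e\to e\,e^+e^-$, which multiplies the pairs exponentially. A faint flash is therefore still reprocessed into the band of Konus-Wind, which watches the whole sky. For the same progenitor radius, the absence of a burst from the nearby SN 2002ap lowers the limit to $9\times10^{46}$ erg. For axionlike particles from a cold one-zone core, the mass reach grows from 350 to 420 MeV, and the largest excluded coupling grows by at least 40% above 300 MeV.

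***Introduction***—The core of a supernova (SN) is hot enough to produce feebly interacting particles with masses of several hundred MeV [1]. If they decay into photons, the best probe depends on where they do so. Decays inside the star add to the explosion energy, and low-energy SNe limit this contribution to about $10^{50}$ erg [2]. Decays outside the star give a flash, which was not seen from SN 1987A in either gamma rays [3] or x rays [4]. Heavy particles can evade both arguments, because they carry too little energy for the first and decay too early for the second.

Candón, Fiorillo, Janka, van Baal, and Vitagliano [5] narrowed this gap with Type Ic SNe, whose progenitors have radii of only $R\sim10^{10}$–$10^{11}$ cm. Their bound at the largest couplings uses SN 1998bw. There the decay photons would have formed a fireball [4], whose energy cannot exceed the $7\times10^{47}$ erg of the associated gamma-ray burst (GRB). The neutron star merger GW170817 covers part of the same region [6], provided its ejecta do not trap the photons. More recent probes, based on circumstellar matter [7] or neutron star heating [8], address longer-lived particles.

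Two obstacles stand in the way of a stronger Type Ic bound. The nearest events have no associated GRB to time the collapse, and a much fainter flash is too dilute to thermalize through $\gamma\gamma\to e^+e^-$. In this Letter we show that removing the second obstacle also removes the first. A small number of pairs starts an avalanche, which moves the flash to a band where interplanetary detectors observe continuously. We can then use SN 2002ap, four times closer than SN 1998bw. The energy limit improves by a factor of eight, and Table I gives the resulting bounds on axionlike particles (ALPs).

| $m_a$ [MeV] | Ceiling from the SN 1998bw fluence [5] | Excluded by SN 2002ap (this work) | Floor from low-energy SNe [2] |
|---|---|---|---|
| 300 | 2.0 | 0.55\* – 2.8 | 3.1 |
| 325 | 1.4 | 0.48\* – 2.2 | 3.8 |
| 350 | region closes at 0.70 | 0.42\* – 1.8 | 4.8 |
| 375 | no bound | 0.37\* – 1.4 | 6.0 |
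| 400 | no bound | 0.34 – 0.99 | 7.7 |
| 420 | no bound | region closes at 0.57 | 9.4 |

**Table I.** Bounds on $g_{a\gamma}$ in units of $10^{-10}\,\mathrm{GeV}^{-1}$. All three criteria are evaluated with the same one-zone core, and both Type Ic columns use $R=10^{10}$ cm. An asterisk marks a decay length of $3R$, where we end the analysis.

***ALP decays outside a Type Ic progenitor***—We consider the coupling $-\frac14 g_{a\gamma}aF\tilde F$ and set $\hbar=c=1$. An ALP of energy $E_a$, momentum $p_a$, and velocity $\beta$ has the decay length $\ell=p_a/m_a\Gamma_a$, where $\Gamma_a=g_{a\gamma}^2m_a^3/64\pi$. The energy released outside the star is

$$
\mathcal E=\int dE_a\,E_a\,\frac{dN_a}{dE_a}\,e^{-R/\ell}. \tag{1}
$$

For the emitted spectrum we use the one-zone core of Ref. [2], with temperature $T=30$ MeV, volume $V=9000\,\mathrm{km}^3$, and duration $t_0=3$ s. It was calibrated on the cold simulation SFHo-18.8, which is also the fiducial model of Ref. [5].

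Burst monitors trigger on the peak flux, so we also need the luminosity. Exponential decay with lifetime $\tau=\ell/\beta$ smears a flat pulse of length $t_0$ into a signal that peaks at $\mathcal E(1-e^{-t_0/\tau})/t_0$. This exceeds

$$
L\equiv\frac{\mathcal E}{t_s},\qquad t_s=t_0+\tau, \tag{2}
$$

which we adopt as the luminosity. For $\ell=R=10^{10}$ cm, $t_s\simeq3.7$ s. As in Refs. [4,5], we treat the stellar surface as static and the exterior as empty.

***Pair avalanche***—Existing treatments require two conditions for a fireball [4–6]. Photon collisions must create pairs efficiently, and these pairs must then radiate efficiently by bremsstrahlung. For heavy ALPs the first condition is the bottleneck, since the Breit–Wheeler cross section is only $\sigma_2\simeq2\times10^{-29}\,\mathrm{cm}^2$ at $E_\gamma\simeq200$–$250$ MeV.

Consider a flash with $L=2.4\times10^{46}$ erg/s, which injects $\dot N_\gamma\simeq6\times10^{49}$ photons per second at a mean radius $r_f=R+\ell=2R$. A photon crossing this region sees an optical depth $\sigma_2\dot N_\gamma/4\pi r_f\simeq0.2$. Even the prescription of Ref. [5], which counts the entire pulse as target, gives only about 1. By the standard criterion, this flash is not guaranteed to form a fireball.

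However, each electron or positron is itself a target for triplet production, $\gamma e\to e\,e^+e^-$. For $s\gg m_e^2$ the cross section is [9]

$$
\sigma_3=\frac{\alpha^3}{m_e^2}\left(\frac{28}{9}\ln\frac{s}{m_e^2}-\frac{218}{27}\right)\simeq1.5\times10^{-26}\,\mathrm{cm}^2 . \tag{3}
$$

It is of higher order in $\alpha$, but it does not fall with energy, and here it is 750 times larger than $\sigma_2$. Each reaction turns one lepton into three, so the pairs multiply exponentially. Triplet production is familiar from hot pair plasmas [10], and runaway pair creation through other channels is known in GRB fronts and compact gamma-ray sources [11]. To our knowledge it has not been included in ALP-sourced fireballs.

The multiplication competes with the escape of the leptons. In the Supplemental Material (SM) we bound the outcome using only their continuity equation, with no assumption on their angular distribution. In a stationary flow, freely streaming photons would produce leptons at a rate

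$$
\frac{\dot N_e}{2\dot N_\gamma}\ \ge\ \frac{\sigma_2 f}{2\sigma_3}\left(e^{G}-1\right),\qquad G=\frac{\sigma_3\dot N_\gamma W}{4\pi}, \tag{4}
$$

where $W$ and $f$ depend only on the geometry of the decays. For $\ell\le3R$ and the relevant velocities, $W\ge0.063/R$ and $f\ge1/256$. These factors are sizable because heavy ALPs are slow, so their decay photons cross at large angles.

Every pair costs at least one photon, so the left-hand side of Eq. (4) cannot exceed unity. Free streaming is therefore impossible once $G>13$. For $E_\gamma\le250$ MeV we have

$$
G\ \ge\ 15\left(\frac{L}{2.4\times10^{46}\ \mathrm{erg/s}}\right)\left(\frac{10^{10}\,\mathrm{cm}}{R}\right). \tag{5}
$$

At equal geometry, the luminosity needed to create pairs is thus about $\sigma_3/13\sigma_2\simeq60$ times lower than with photon collisions alone.

We follow the later stages in the usual one-zone description [4]. The relevant depth is $\tau_3=\sigma_3\dot N_\gamma/4\pi r_f\ge60$. Once a tenth of the photons have converted, the rest see an optical depth $0.2\,\tau_3\gtrsim10$, so the conversion does not stall. The bremsstrahlung cross section is at least comparable to $\sigma_3$, so the second fireball condition is also amply met. The plasma cools until the pairs annihilate, and the energy emerges in photons with a mean energy of 115–220 keV (see SM).

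***ALP-sourced fireball at SN 2002ap***—The broad-lined Type Ic SN 2002ap was discovered on January 29, 2002, in M74, at $d\simeq10$ Mpc [12]. It is modeled as the explosion of a bare carbon-oxygen star of about $5\,M_\odot$ [13], similar to the model of SN 1998bw [14] from which Ref. [5] takes $R=10^{10}$ cm. We adopt the same radius.

The Interplanetary Network searched its data from January 21 onward and found no burst that could be associated with the SN [15]. An early estimate, scaled from SN 1998bw, put the collapse near the start of this window [12]. Optical and radio modeling of SN 2002ap itself places it within a few days of discovery [13,16], well inside the window. Such null results are routinely used to limit GRB jets in Type Ic SNe [17].

The network includes Konus-Wind, which sees the full sky without Earth occultation and triggers on the 50–200 keV count rate [18]. The exact collapse time is therefore not needed. The trigger sensitivity is $(1$–$2)\times10^{-6}\,\mathrm{erg\,cm^{-2}\,s^{-1}}$ [19]. We use the less favorable end, and check in SM that it is appropriate for the fireball spectrum. Multiplying by $4\pi d^2=1.2\times10^{52}\,\mathrm{cm}^2$ gives

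$$
L<2.4\times10^{46}\ \mathrm{erg/s},\qquad \mathcal E<9\times10^{46}\ \mathrm{erg}\ \left(\frac{t_s}{3.7\,\mathrm s}\right). \tag{6}
$$

By Eq. (5), any flash with $\ell\le3R$ that violates this limit does form a fireball. Equation (6) is our main result. It depends on the core model only through the duration of the emission and the typical particle energy.

SN 1998bw provides an independent check. The peak flux of GRB 980425 was $(3.0\pm0.3)\times10^{-7}\,\mathrm{erg\,cm^{-2}\,s^{-1}}$ in the 24–1820 keV band [20], and an ALP flash cannot have been brighter. At 40 Mpc, and allowing two standard deviations, this gives $L<7\times10^{46}$ erg/s, or $\mathcal E<2.6\times10^{47}$ erg. This limit is almost three times stronger than that of Ref. [5] and uses the same event and radius.

***Results and outlook***—Inserting Eq. (1) into Eq. (6) gives Table I. With the same core and progenitor radius, the mass reach moves from 350 to 420 MeV. The peak flux of SN 1998bw alone would give 385 MeV. At 300 MeV, the window between the Type Ic and low-energy SN bounds shrinks from $(2.0$–$3.1)$ to $(2.8$–$3.1)\times10^{-10}\,\mathrm{GeV}^{-1}$.

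The other decay bounds do not cover the newly excluded region. The progenitor of SN 1987A was about 80 or more typical decay lengths in radius throughout Table I. The Fermi-LAT stacking of Ref. [5] assumes $R=10^{11}$ cm. Across our interval at 400 MeV, it would collect fewer than ten photons from its closest SN, against a background of order 160. The GW170817 bound extends to $m_a=400$ MeV and down to $5\times10^{-11}\,\mathrm{GeV}^{-1}$ [6], and our region passes both limits. Cosmology constrains these lifetimes as well, but only if the reheating temperature was high enough to produce such heavy ALPs.

The absolute masses in Table I carry the uncertainty of a one-zone core, since heavy ALPs come mostly from the hottest layers [5]. Our SN 1998bw column is therefore a reevaluation of the published criterion and need not coincide with the published contour. The factor of eight in energy does not depend on the core temperature. It becomes 17 if the emission lasts about 1 s, the duration quoted in Ref. [5]. The main astrophysical assumption is the radius of the SN 2002ap progenitor, which is inferred from models and has not been measured. Doubling it lowers the reach to 390 MeV.

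Equation (6) should also apply to particles decaying into $e^+e^-$, which need no avalanche to form a fireball. Conversely, projections for 100-MeV telescopes should be checked against Eq. (4), because the primary photons disappear at lower luminosities than previously assumed. Finally, the untriggered Konus-Wind data reach fluxes four times below our threshold [19]. A dedicated search in those data, together with a kinetic treatment of the avalanche, could lower the limit further.

***Data availability***—All observational inputs are taken from the cited literature. No simulations or new data analyses were performed.

---

## Supplemental Material

Here we evaluate the energy released outside the progenitor, derive the avalanche bound, estimate the fireball spectrum and its detectability, and discuss the astrophysical assumptions.

### A. ALP production and escape

For $m_a\gg T$, photon coalescence dominates the production [2]. We drop Primakoff emission and Bose enhancement, both of which would increase the signal. Then

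$$
\frac{dN_a}{dE_a}=\frac{Vt_0}{2\pi^2}\,m_a\Gamma_a\,p_a\,e^{-E_a/T}. \tag{S1}
$$

Gravitational redshift is not included separately, so $T$ is an effective temperature. Define $q=m_a\Gamma_aR$, so that $R/\ell=q/p_a$. Equation (1) becomes

$$
\mathcal E=A\,q\int_0^\infty dp\,p^2e^{-E/T-q/p},\qquad A=\frac{Vt_0}{2\pi^2R}. \tag{S2}
$$

For $R=10^{10}$ cm, with $q$ and $m_a$ in MeV,

$$
A=8.56\times10^{44}\ \mathrm{erg\,MeV^{-4}},\qquad g_{a\gamma}=6.30\times10^{-7}\,\frac{\sqrt q}{m_a^2}\ \mathrm{GeV}^{-1}. \tag{S3}
$$

We evaluate the integral by a saddle point in $\ln p$. In terms of $y=q/p=R/\ell$ at the saddle,

$$
p^2=(y+3)TE,\qquad E=\frac{(y+3)T}{2}+\sqrt{\frac{(y+3)^2T^2}{4}+m_a^2}, \tag{S4}
$$

$$
\mathcal E\simeq A\,y\,p^4\,e^{-E/T-y}\sqrt{\frac{2\pi}{(y+3)(2-\beta^2)+y}},\qquad t_s=t_0+\frac{R}{y\beta}, \tag{S5}
$$

where $\beta=p/E$. For $y\to0$ the exact integral is $m_a^2TK_2(m_a/T)$, and the saddle point falls short of it by 5%. We use the saddle values of $\ell$ and $\beta$ as representative of the escaping ALPs.

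Table SI lists the boundary points behind Table I. Each row follows from $m_a$ and $y$ through Eqs. (S3)–(S5).

| Boundary | $m_a$ [MeV] | $y$ | $E$ [MeV] | $p$ [MeV] | $\mathcal E$ [$10^{46}$ erg] | $t_s$ [s] |
|---|---|---|---|---|---|---|
| 1998bw ceiling | 300 | 3.00 | 403 | 269 | 70 | – |
| 1998bw ceiling | 325 | 2.22 | 413 | 254 | 70 | – |
| 1998bw tip | 350 | 0.85 | 412 | 218 | 69 | – |
| 2002ap ceiling | 300 | 5.03 | 444 | 327 | 7.4 | 3.09 |
| 2002ap ceiling | 325 | 4.45 | 455 | 319 | 7.5 | 3.11 |
| 2002ap ceiling | 350 | 3.81 | 467 | 309 | 7.5 | 3.13 |
| 2002ap ceiling | 375 | 3.12 | 478 | 296 | 7.6 | 3.17 |
| 2002ap ceiling | 400 | 2.30 | 487 | 278 | 7.8 | 3.25 |
| 2002ap floor | 400 | 0.35 | 453 | 214 | 12.0 | 5.0 |
| 2002ap tip | 420 | 1.00 | 484 | 241 | 9.2 | 3.67 |

**Table SI.** Boundary points. The mean photon energy $E/2$ is always below 250 MeV.

The low-energy SN floor follows from setting the total emitted energy, $A\,q\,m_a^2TK_2(m_a/T)$, equal to $10^{50}$ erg.

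For the comparison with Fermi-LAT, taking $R=10^{11}$ cm multiplies $q$ by ten and divides $A$ by ten. At $m_a=400$ MeV, our smallest excluded coupling then gives $y=2.6$ and $\mathcal E=6\times10^{45}$ erg, and larger couplings give less. At 11.6 Mpc, the smallest distance in the sample of Ref. [5], the fluence is below $10^{-3}$ photons per cm$^2$. This is fewer than ten counts even for an effective area of $10^4\,\mathrm{cm}^2$.

### B. Pair avalanche

**Setup.** We take the flow to be spherical and stationary. Stationarity is an approximation, justified for $\ell\le3R$ because both the lifetime $\tau\lesssim2$ s and the crossing time $r_f\lesssim1.3$ s are shorter than $t_0$. The star absorbs every particle that reaches it.

We replace the cross sections by constant representative values. Equation (3) is evaluated for a 200 MeV photon and a 70 MeV lepton crossing at $60^\circ$, and a factor of two in $s$ changes it by 8%. The value of $\sigma_2$ enters the threshold only logarithmically. Annihilation has a cross section of order $10^{-28}\,\mathrm{cm}^2$ at these energies and is negligible during the growth.

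**Growth of the pairs.** Let $n$ and $F$ be the number density and radial flux of the photons, and $n_e$ and $F_e$ those of electrons plus positrons. Averaging the relative-velocity factor $1-\cos\psi$ over directions gives

$$
\frac1{r^2}\frac{d(r^2F_e)}{dr}=2\sigma_3\,(n\,n_e-FF_e)+\sigma_2\,(n^2-F^2). \tag{S6}
$$

Since $n_e\ge|F_e|$, we have $n\,n_e-FF_e\ge(n-|F|)\,|F_e|$. Define

$$
\Phi=4\pi r^2F_e,\qquad \kappa=2\sigma_3(n-|F|),\qquad \epsilon=\frac{\sigma_2}{2\sigma_3}\simeq\frac1{1500},
$$

and let $f\dot N_\gamma$ be a lower bound on $4\pi r^2(n+|F|)$ for all $r\ge R$. Then

$$
\frac{d\Phi}{dr}\ge\kappa\left(|\Phi|+\epsilon f\dot N_\gamma\right). \tag{S7}
$$

No leptons enter from the star or from infinity, so $\Phi(R)\le0\le\Phi(\infty)$, and $\Phi$ vanishes at some radius $r_s$. Integrating Eq. (S7) outward and inward from $r_s$ gives

$$
\Phi(\infty)\ge\epsilon f\dot N_\gamma\left(e^{G_+}-1\right),\qquad |\Phi(R)|\ge\epsilon f\dot N_\gamma\left(e^{G_-}-1\right), \tag{S8}
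$$

where $G_+$ and $G_-$ are the integrals of $\kappa$ above and below $r_s$. The total production rate is $\dot N_e=\Phi(\infty)+|\Phi(R)|$. Convexity of the exponential removes the unknown $r_s$:

$$
\dot N_e\ge2\epsilon f\dot N_\gamma\left[\exp\left(\sigma_3\int_R^\infty(n-|F|)\,dr\right)-1\right]. \tag{S9}
$$

**The exponent.** Suppose now that the photons stream freely. Let $\theta$ be the angle between a photon and the radial direction. The difference $n-|F|$ is at least the density weighted by $1-|\cos\theta|$. Writing this density as a sum over trajectories with path length $l$, we get

$$
\int_R^\infty(n-|F|)\,dr\ \ge\ \frac{\dot N_\gamma}{4\pi}\left\langle\int\frac{dl}{r^2}\,(1-|\cos\theta|)\right\rangle. \tag{S10}
$$

Along a straight line with impact parameter $b$, we have $dl/r^2=-d\theta/b$. A photon that is born at radius $r_0$ with angle $\theta_0$ and escapes therefore contributes $h(\theta_0)/(r_0\sin\theta_0)$, where

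$$
h(\theta)=\begin{cases}\theta-\sin\theta, & \theta\le\pi/2,\\ \theta+\sin\theta-2, & \theta\ge\pi/2.\end{cases}
$$

We discard the photons that hit the star, which are those with $\theta_0>\pi/2+\arccos(R/r_0)$. The emission angles are distributed as $\frac12P\sin\theta_0\,d\theta_0$, with $P=(1-\beta^2)/(1-\beta\cos\theta_0)^2$. Equations (S9) and (S10) then yield Eq. (4), with

$$
W=\left\langle\frac{w(r_0)}{r_0}\right\rangle,\qquad w(r_0)=\frac12\int_0^{\pi/2+\arccos(R/r_0)}P(\theta)\,h(\theta)\,d\theta. \tag{S11}
$$

The average is over $r_0-R$, which is exponentially distributed with mean $\ell$.

**Bounds on $W$.** The forward hemisphere contributes $0.117$, $0.131$, $0.124$, and $0.097$ to $w$ for $\beta=0$, $0.4$, $0.6$, and $0.8$. Keeping only this part and applying Jensen's inequality gives

$$
W\ge\frac{0.095}{R+\ell}\qquad(\beta\le0.8). \tag{S12}
$$

In the backward hemisphere $P$ decreases with $\beta$. At $\beta=0.6$, the product $Ph$ is smallest at $\theta=\pi$, where it equals $(\pi-2)/4>0.28$. Hence, for $\beta\le0.6$ and $x=R/r_0$,

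$$
w\ge0.116+0.14\arccos x .
$$

For $x\ge\sqrt3/2$ this gives $w/r_0\ge0.1/R$. For $x\le\sqrt3/2$, the function $(1+x)(0.116+0.14\arccos x)$ is concave and equals $0.336$ and $0.353$ at the endpoints, so $w/r_0\ge1/[3(r_0+R)]$. These outer decays have mean radius $2R/\sqrt3+\ell$, and Jensen's inequality gives

$$
W\ge\min\left\{\frac{0.1}{R},\ \frac{1}{3(2.16R+\ell)}\right\}\qquad(\beta\le0.6). \tag{S13}
$$

**The seed.** The quantity $4\pi r^2n$ is at least the rate at which photons cross the sphere of radius $r$. A photon born inside this sphere crosses it if emitted forward, which has probability at least $1/2$. A photon born outside crosses it if aimed at the star, which has probability at least $P(\pi)R^2/4r_0^2$. The second bound is the smaller one, so it holds in both cases. Averaging over $r_0$ with Jensen's inequality shows that we may take

$$
f=\frac{1-\beta}{1+\beta}\,\frac{R^2}{4(R+\ell)^2}. \tag{S14}
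$$

**Application.** At the limiting luminosity, $\sigma_3\dot N_\gamma/4\pi\ge239R$ for $R=10^{10}$ cm. Free streaming is inconsistent if $G>\ln(1+1/\epsilon f)$. Three cases cover Table I.

1. For $\ell\le R/2$, the velocities are below $0.8$. Equations (S12) and (S14) give $W\ge0.063/R$ and $f\ge1/81$. Thus $G\ge15$, against a required $11.7$.
2. For $R/2\le\ell\le3R$ and $m_a\ge350$ MeV, Eq. (S4) gives $\beta<0.6$. Equations (S13) and (S14) give $W\ge0.064/R$ and $f\ge1/256$. Thus $G\ge15$, against a required $12.9$. At $\ell=R$, where the mass reach is set, these numbers are $24$ and $11.5$.
3. For $R/2\le\ell\le3R$ and $m_a<350$ MeV, $\beta$ can reach $0.63$. The luminosity is then at least four times the limit, so Eq. (S12) alone gives $G>22$, against a required $13$.

### C. Fireball spectrum and Konus-Wind trigger

Reference [4] finds that the fireball releases its energy with the spectrum $dN/dE\propto Ee^{-2E/\bar E}$, where $\bar E=4\gamma T_f$. Here $\gamma$ is the bulk Lorentz factor and $T_f$ is the temperature at which bremsstrahlung freezes out. With $z=m_e/T_f$, their Eq. (22) reads

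$$
z^3e^{-z}=\frac{3\pi\gamma v\,r_f^2m_e^3}{\sqrt2\,\alpha^3\,\mathcal P}, \tag{S15}
$$

where $\mathcal P\simeq\beta\mathcal E$ is the injected momentum and $v=2/\beta-\sqrt{4/\beta^2-3}$ is the bulk velocity. For $\mathcal E=9\times10^{46}$ erg, $r_f=2\times10^{10}$ cm, and $\beta\simeq0.5$, the right-hand side is about $3.5\times10^{-5}$. This gives $z\simeq19$ and $\bar E\simeq115$ keV.

A harder spectrum would be more difficult to detect, so we also make a more demanding estimate. We require bremsstrahlung to regenerate the whole photon population in one crossing time. The production rate, including soft photons that are later upscattered, is $\dot n_\gamma\simeq0.6\,\sigma_Tn_e^2$ for a soft-photon logarithmic factor of about 70 [10]. In Wien equilibrium $n_e/n_\gamma=z^2K_2(z)$, so the condition is

$$
z^2K_2(z)=(0.6\,n_\gamma\sigma_Tr_f)^{-1/2},\qquad n_\gamma\sigma_Tr_f\simeq\frac{L\sigma_T}{4\pi r_f\bar E}\simeq6\times10^6 . \tag{S16}
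$$

This gives $z\simeq11.6$. With $\gamma=\sqrt{3/2}$, the value at the sonic point, we find $\bar E\simeq220$ keV. A production rate ten times smaller would raise this value by only 13%.

The fraction of photons in the 50–200 keV trigger band is $0.65$ for $\bar E=115$ keV and $0.47$ for $\bar E=220$ keV. This corresponds to $3.5\times10^6$ and $1.3\times10^6$ trigger-band photons per erg. A typical GRB, with Band indices $-1$ and $-2.3$ and a peak at 250 keV, gives $1.6\times10^6$ per erg emitted between 20 keV and 10 MeV. The fireball is therefore about as easy to detect as an ordinary burst, or easier. At our threshold flux, the harder spectrum and the smallest effective area, $80\,\mathrm{cm}^2$ [18], still give about 210 counts in the 1 s trigger interval.

### D. Astrophysical assumptions

**Progenitor radius.** At fixed $y$, Eq. (S5) scales as $1/R$. For $R=2\times10^{10}$ cm the excluded region closes at 390 MeV. The avalanche condition still holds at its tip, with $G\ge11.9$ against a required $11.5$. For substantially larger radii our sufficient condition fails at the limiting luminosity, and we claim no improvement from SN 2002ap. The peak-flux bound from SN 1998bw is unaffected.

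**Circumstellar matter.** Radio modeling of SN 2002ap, assuming equipartition, gives a mass-loss rate of about $5\times10^{-7}\,M_\odot$/yr for a wind speed of $10^3$ km/s [16]. The rest energy of this wind within $10^{11}$ cm is $3\times10^{43}$ erg, far below the energy of the flash.

**Stellar surface.** Decays just below the surface heat and lift the outermost layers, which can load the later part of the flash with baryons. Neither this work nor Ref. [5] models this effect. It should matter most for $\ell\ll R$, and so concerns the ceilings of both analyses more than their mass reach.

**Coverage.** We take the null result of Ref. [15] and the continuous coverage of Konus-Wind [18,19] as published. We have not reexamined the 2002 telemetry for short data gaps.
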